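\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\sQ{{\mathcal Q}}
\newcommand\sF{{\mathcal F}}
\newcommand\PP{{\mathbb P}}
\newcommand\pc{p_{\mathrm c}}
\newcommand\Gd{\widehat G}
\newcommand\La{\Lambda}
\newcommand\Ga{\Gamma}
\newcommand\om{\omega}
\newcommand\eps{\epsilon}
\newcommand\oo{\infty}
\newcommand\pd{\partial}
\newcommand\sm{\setminus}
\newcommand\lra{\leftrightarrow}
\newcommand\nst{non-self-touching}
\newenvironment{letlist}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}

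\title[Matching lattice-pairs and Menger's theorem]{Strict inequality for matching lattice-pairs\\ via Menger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Grimmett and Li that characterizes the strict
inequality $\pc(G_*)<\pc(G)$ for site percolation on a one-ended, quasi-transitive, plane
graph $G$ and its matching graph $G_*$.

The framework is still that of enhancements. The difference lies in the path-surgery:
the two open and two closed arms of a pivotal vertex are rerouted together, by a single
application of Menger's theorem. No Euclidean or hyperbolic geometry is needed.

The same argument yields Grimmett's criterion in terms of separating triangles, and the fact
that, for transitive $G$, equality holds only for triangulations.
\end{abstract}
\maketitle

\section{Strict inequality for matching pairs}\label{sec:intro}

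Adding edges to a graph cannot raise its critical probability $\pc$ for site percolation.
One may then ask two things.
\begin{letlist}
\item Which additions lower $\pc$ strictly?
\item How is the strict decrease to be proved?
\end{letlist}
This article concerns the second question, in a classical case for which the first has been answered.

A \emph{diagonal} of a plane graph $G$ is a new edge joining two vertices that lie on a
common face and are not adjacent in $G$. The \emph{matching graph} $G_*$ consists of $G$
together with all its diagonals. Sykes and Essam \cite{SE64} identified the pair $(G,G_*)$ as the
site-percolation counterpart of a dual pair; see \cite{GL25} for the quasi-transitive theory.
Early strict inequalities for critical probabilities appear in \cite[Chap.\ 10]{K82} and \cite{Men87},
and Aizenman and Grimmett \cite{AG} devised the general method of enhancements.
That method requires one to move a pivotal site by a local change of the configuration.
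Balister, Bollob\'as, and Riordan \cite{BBR} showed that this step is a genuine obstacle for
site percolation, even on $\mathbb Z^d$.

Write $\sQ$ for the class of infinite, locally finite, $2$-connected, simple, quasi-transitive,
plane graphs, with the embedding conventions of Section \ref{ssec:emb}.
A path is \emph{\nst} if no two of its non-consecutive vertices are adjacent.
Our purpose is to give a simple proof of the following result of Grimmett and Li \cite[Thm 1.2]{GL24}.

\begin{theorem}\label{thm:main}
For one-ended $G\in\sQ$, the inequality $\pc(G_*)<\pc(G)$ holds if and only if some diagonal
of $G$ lies on a doubly-infinite, \nst\ path of $G_*$.
\end{theorem}

As in \cite{GL24}, the condition of the theorem is called \emph{property $\Pi$}.
Two further known results come out of the proof at little extra cost.

\begin{corollary}\label{cor}
Let $G\in\sQ$ be one-ended.
\begin{letlist}
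\item We have $\pc(G_*)=\pc(G)$ if and only if every face of $G$ lies inside some $3$-cycle of $G$.
\item When $G$ is transitive, $\pc(G_*)=\pc(G)$ if and only if $G$ is a triangulation.
\end{letlist}
\end{corollary}

Part (a) restates \cite[Thm 2.2]{G25}, which was obtained by combining Theorem \ref{thm:main} with
a further case analysis. Part (b) is \cite[Thm 1.4]{GL24}, proved there by projecting onto geodesics.

We comment next on the proof of Theorem \ref{thm:main}. Following \cite{GL24}, we work on the
triangulation $\Gd$ that has an extra site in each face of $G$, and we aim to turn a pivotal vertex
into a pivotal facial site. In \cite{GL24} this is done by splicing a piece of the given path into an open path.
The two ends being rerouted must never touch. This is arranged by means of hyperbolic tubes, loop-removal, and
a division into cases according to how the ends approach and wind around certain cycles.

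The idea here is to reroute four arms rather than two. A pivotal vertex lies on an open path and also on a closed
cycle. If the closed cycle is carried along with the open path, it keeps the two open arms apart, and so
the new paths need only be \emph{disjoint}. Menger's theorem supplies four disjoint paths unless three sites
block them, and in a triangulation three blocking sites form a triangle. Property $\Pi$ is
used only to exclude this triangle.

Several ingredients are borrowed. The graph $\Gd$ is from \cite[Sect.\ 2.3]{K82}, its use for interpolating
between $G$ and $G_*$ is from \cite{GL24}, and the comparison of derivatives is from \cite{AG}.
The closest precedent for our use of Menger's theorem is \cite[Sect.\ 4.2]{G25}. There, Grimmett
notes that a triangulation without separating triangles has four disjoint infinite paths from
any vertex, and that alternate ones do not touch; this is used to show that a doubly-infinite \nst\ path exists.
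Menger-type results for non-touching paths in plane graphs may be found in \cite{MRSS}. What is new here is the
proof of Lemma \ref{lem:move}, in which Menger's theorem performs the whole surgery.

Section \ref{sec:not} contains notation, and Section \ref{sec:obs} some elementary facts about $\Gd$.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Corollary \ref{cor} in Section \ref{sec:crit}.
No lemma of \cite{GL24} or \cite{G25} is assumed.

\section{Notation and basic properties}\label{sec:not}

\subsection{Graph embeddings}\label{ssec:emb}
Let $G=(V,E)\in\sQ$ be one-ended. The matching graph depends on the embedding, and the standing
convention of \cite[Sect.\ 2.1]{GL24} is that $G$ is embedded properly and `canonically' in the
Euclidean or hyperbolic plane, so that its automorphisms extend to isometries.
We adopt this convention, but use only the following features of it.
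\begin{letlist}
\item A compact subset of the plane meets only finitely many vertices and edges. Every face is
bounded, and its boundary is a cycle of $G$.
\item The automorphism group $\Ga$ of $G$ maps facial cycles to facial cycles.
\end{letlist}

\subsection{Further notation}\label{ssec:further}
Place a \emph{facial site} inside every face of $G$, triangular or not, and join it to all the
vertices of that face. The resulting graph is denoted $\Gd$, and its vertices (old and new) are called \emph{sites}.
It is a simple, locally finite triangulation of the plane in which no two facial sites are adjacent.
Like $G$, it is one-ended: deleting finitely many sites leaves exactly one infinite component.
The group $\Ga$ acts on $\Gd$ with finitely many orbits, so $\Gd$ has finite maximum degree $\Delta$.

Unless stated otherwise, paths, cycles, and distances are those of $\Gd$. A set of sites is identified with
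the subgraph it induces. We write $\La_r(x)$ for the ball of radius $r$ about $x$, and $\pd K$ for the set of sites outside $K$
having a neighbour in $K$.

A cycle \emph{surrounds} a site $o$ if $o$ lies in the bounded component of its complement in the plane.
Every infinite path from $o$ then meets the cycle. A \emph{probe} from $o$ is a curve from $o$ to infinity
that avoids all other sites, and crosses each edge transversally and finitely often. By the Jordan curve theorem,
a cycle not containing $o$ surrounds $o$ if and only if the probe crosses it an odd number of times.
One may obtain a probe by running alongside an infinite path from $o$; it then crosses only
edges with an endpoint on that path.

\begin{definition}
A site is \emph{exposed} if it is surrounded by no $3$-cycle of $\Gd$.
\end{definition}

Two textbook facts will be used.

\smallskip\noindent
\emph{Compactness} (K\"onig's lemma). Suppose that an edge of a locally finite graph lies on
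\nst\ paths that extend arbitrarily far on both sides of it. Then it lies on a doubly-infinite \nst\ path.
The same is true of geodesics.

\smallskip\noindent
\emph{Menger's theorem} \cite[Cor.\ 3.3.4]{D}. Let $Y$ be a set of vertices of a finite graph, and let $\phi\notin Y$ be a vertex.
Suppose that no set of fewer than $k$ vertices, all different from $\phi$, meets every path from $\phi$ to $Y$.
Then there are $k$ paths from $\phi$ to $Y$, any two of which have only $\phi$ in common.

\subsection{Percolation}
A \emph{configuration} declares each site open or closed. Under $\PP_{p,s}$ the states are independent,
vertices of $G$ being open with probability $p$ and facial sites with probability $s$.
Let $\{o\lra\oo\}$ be the event that an infinite open path starts at $o$. For $o\in V$, the percolation
probabilities of $G$ and $G_*$ are
\[
\theta(p;G)=\PP_{p,0}(o\lra\oo),\qquad \theta(p;G_*)=\PP_{p,1}(o\lra\oo),
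\]
and $\pc(\cdot)=\sup\{p:\theta(p;\cdot)=0\}$ does not depend on $o$. A site $z$ is \emph{pivotal} for
$\{o\lra\oo\}$ if this event occurs when $z$ is made open, and fails when $z$ is made closed.

\section{Some observations}\label{sec:obs}

\subsection{Surrounding cycles}
The two lemmas of this subsection are standard, and are proved for completeness.
For parity arguments like the first, see \cite{Tim}.

\begin{lemma}\label{lem:cycle}
If $K$ is a finite set of sites and $o\in K$, then $\pd K$ contains a cycle surrounding $o$.
\end{lemma}

\begin{proof}
Let $\sF$ be the set of faces of $\Gd$ having a corner in $K$, and let $\Sigma$ be the set of edges that border
exactly one member of $\sF$. An edge with an endpoint in $K$ borders two members of $\sF$. Since the faces are
triangles, both endpoints of each edge of $\Sigma$ therefore lie in $\pd K$. Being the mod $2$ sum of finitely
many triangles, $\Sigma$ is an edge-disjoint union of cycles. A probe from $o$ starts within the union of $\sF$
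and eventually leaves it for good, so it crosses $\Sigma$ an odd number of times.
It thus crosses one of these cycles an odd number of times.
\end{proof}

\begin{lemma}\label{lem:pc}
We have $0<\pc(G)<1$.
\end{lemma}

\begin{proof}
The lower bound holds since degrees are bounded. By quasi-transitivity and compactness, $\Gd$ has a
doubly-infinite geodesic $(x_i)$, and we may take $x_0\in V$. A $k$-cycle surrounding $x_0$ meets both halves
of the geodesic, so it contains one of $x_1,\dots,x_k$. There are at most $k\Delta^k$ such cycles, and each has at least
$k/2$ sites in $V$. By Lemma \ref{lem:cycle} applied to the open cluster of $x_0$,
\[
\PP_{p,0}(x_0\not\lra\oo)\le (1-p)+\sum_{k\ge3}k\Delta^k(1-p)^{k/2},
\]
which is less than $1$ for $p$ near $1$.
\end{proof}

\subsection{Graph properties}

\begin{lemma}\label{lem:conn}
Let $\phi$ be a site, and $X$ a set of sites not containing $\phi$.
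\begin{letlist}
\item If $|X|\le2$ and $r\ge1$, then $\La_r(\phi)\sm X$ is connected.
\item If $|X|\le3$ and $\phi$ is exposed, then $\phi$ lies in the infinite component of $\Gd\sm X$.
\end{letlist}
\end{lemma}

\begin{proof}
(a) The neighbours of any site $x$ can be arranged in a cycle, so $\La_1(x)\sm X$ is connected.
If $x$ and $y$ are adjacent, then $\La_1(x)\cap\La_1(y)$ contains a triangle, and hence a site outside $X$.
The claim follows because $\La_r(\phi)$ is the union of the $\La_1(x)$ as $x$ ranges over the connected set $\La_{r-1}(\phi)$.

(b) If the component $K$ of $\phi$ were finite, Lemma \ref{lem:cycle} would give a cycle in $\pd K\subseteq X$
surrounding $\phi$, necessarily of length $3$.
\end{proof}

\begin{lemma}\label{lem:exposed}
If $G$ has property $\Pi$, then some facial site is exposed.
\end{lemma}

\begin{proof}
Let $\pi$ be a doubly-infinite \nst\ path of $G_*$ that includes a diagonal. Replace each diagonal of $\pi$ by two
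edges through the facial site of a face containing it. The vertices of a face are pairwise adjacent in $G_*$,
so at most two of them lie on $\pi$. The outcome is therefore a \nst\ path of $\Gd$, and it passes through some facial site $\phi$.
A cycle surrounding $\phi$ meets this path on both sides of $\phi$. It thus contains two distinct,
non-adjacent sites, and cannot be a $3$-cycle.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In view of Lemma \ref{lem:exposed}, the theorem is a consequence of the following.

\begin{proposition}\label{prop}
Let $G\in\sQ$ be one-ended.
\begin{letlist}
\item If $G$ lacks property $\Pi$, then $\pc(G_*)=\pc(G)$.
\item If some facial site is exposed, then $\pc(G_*)<\pc(G)$.
\end{letlist}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop}(a)]
We argue much as in \cite{GL24}. An infinite open cluster of $G_*$ contains a singly-infinite path $\pi$ that is a geodesic of the
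cluster, and is therefore \nst\ in $G_*$. Suppose $\pi$ has infinitely many diagonals. Infinitely many of
these lie in one orbit of $\Ga$, and on mapping them to a fixed diagonal we obtain property $\Pi$ by compactness.
This is excluded, so some tail of $\pi$ is an infinite open path of $G$. Hence $\pc(G)\le\pc(G_*)$, and the reverse inequality is trivial.
\end{proof}

Part (b) rests on a deterministic lemma.

\begin{lemma}\label{lem:move}
Let $\phi$ be an exposed site, and let $Z$ be a finite set of sites. There exists a finite set $B\supseteq Z\cup\{\phi\}$
with the following property. If $o\notin B$, and some $z\in Z$ is pivotal for $\{o\lra\oo\}$ in a configuration $\om$,
then $\phi$ is pivotal for $\{o\lra\oo\}$ in some configuration that agrees with $\om$ off $B$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}(b) (assuming Lemma \ref{lem:move})]
We use the method of \cite{AG}. By varying only finitely many densities, we can work directly
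with the event $I=\{o\lra\oo\}$, where $o\in V$ is fixed. Write $\La_n=\La_n(o)$.

Apply Lemma \ref{lem:move} to an exposed facial site $\phi$ and a finite set $Z\subseteq V$ that meets every orbit of $\Ga$ in $V$.
Let $R$ be the diameter of $B$, and $M$ the greatest size of a ball of radius $R$.
For $z\in V$, choose $\alpha_z\in\Ga$ with $z\in\alpha_zZ$, and put $\phi_z=\alpha_z\phi$ and $B_z=\alpha_zB$.
Then $\phi_z\in B_z\subseteq\La_R(z)$. In particular $|B_z|\le M$, each facial site equals $\phi_z$ for at most $M$ vertices $z$,
and $o\notin B_z$ whenever $z\notin\La_R$.

By Lemma \ref{lem:pc}, there is $\eta\in(0,\frac14)$ with $2\eta\le\pc(G)\le1-2\eta$. Set
\[
\eps=\frac{\eta^M}{2M},\qquad p=\pc(G)+\tfrac12\eps.
\]
Let $n>R$, $W=V\cap(\La_n\sm\La_R)$, and $\Psi=\{\phi_z:z\in W\}$. For $t\in[0,1]$, let $\mu_t$ be the product measure obtained from
$\PP_{p,1/4}$ by changing the density to $p-\eps t$ on $W$, and to $\frac14+\frac12t$ on $\Psi$.
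All its densities lie in $[\eta,1-\eta]$.

Let $z\in W$, and condition on the states off $B_z$. If these states allow $z$ to be pivotal for $I$ then,
by Lemma \ref{lem:move} transported by $\alpha_z$, some assignment of states to $B_z$ makes $\phi_z$ pivotal.
This assignment has probability at least $\eta^M$, whence
\[
\mu_t(\phi_z\text{ is pivotal})\ge\eta^M\mu_t(z\text{ is pivotal}).
\]
Now $\mu_t(I)$ is an affine function of the density at any one site, with slope the probability that the site is pivotal (Russo's formula).
Since $W$ and $\Psi$ are finite,
\begin{align*}
\frac{d}{dt}\mu_t(I)&=\frac12\sum_{\psi\in\Psi}\mu_t(\psi\text{ is pivotal})-\eps\sum_{z\in W}\mu_t(z\text{ is pivotal})\\
&\ge\Bigl(\frac{\eta^M}{2M}-\eps\Bigr)\sum_{z\in W}\mu_t(z\text{ is pivotal})=0.
\end{align*}
Therefore $\mu_1(I)\ge\mu_0(I)\ge\theta(p;G)$.

Let $I_n\supseteq I$ be the event that an open path joins $o$ to a site at distance $n$. It is increasing and
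depends only on $\La_n$. On $\La_n\sm\La_R$, the densities of $\PP_{p-\eps,1}$ are at least those of $\mu_1$, so that
\[
\PP_{p-\eps,1}(I_n)\ge\eta^M\,\PP_{p-\eps,1}(I_n\mid\La_R\text{ is open})\ge\eta^M\mu_1(I_n)\ge\eta^M\theta(p;G)>0.
\]
Letting $n\to\oo$, we find that $\theta(p-\eps;G_*)>0$. Thus $\pc(G_*)\le p-\eps<\pc(G)$.
\end{proof}

It remains to prove Lemma \ref{lem:move}, and this is done in four stages. We choose $B$; we cut four
arms from an open path and a closed cycle through $z$; we join $\phi$ to the arms by disjoint paths;
and we give each new path the state of its arm.

\begin{proof}[Proof of Lemma \ref{lem:move}]\mbox{}

\smallskip\noindent
{\bf Stage I.}
Let $D$ be a ball about $\phi$, of radius at least $1$, that contains $Z\cup\pd Z$. Let $U$ be the infinite component of $\Gd\sm D$.
If $X\subseteq D\sm\{\phi\}$ and $|X|=3$, then $\phi$ and $U$ lie in the same component of $\Gd\sm X$, by Lemma \ref{lem:conn}(b).
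There are only finitely many such $X$, so we may choose a finite set $B\supseteq D\cup\pd D$ such that
\begin{equation}\label{eq:B}
\text{$B\sm X$ contains a path from $\phi$ to $u$, for every such $X$ and every $u\in U\cap\pd D$.}
\end{equation}
We add to $B$ the finite components of $\Gd\sm B$.

Let $o$, $z$, $\om$ be as in the lemma. Some infinite path from $o$ avoids $B$, and hence some probe from $o$
crosses no edge of $B$. Call a path or cycle \emph{odd} or \emph{even} according to the number of times this probe crosses it.
Every path in $B$ is even.

\smallskip\noindent
{\bf Stage II.}
When $z$ is made open, there is an infinite open path $\nu$ from $o$. When $z$ is made closed, the open cluster of $o$ is finite,
and Lemma \ref{lem:cycle} provides a closed cycle $\gamma$ surrounding $o$. The two must meet, and they can meet only at $z$.
Each of them therefore contains $z$ and two neighbours of $z$, and these sites lie in $D$.

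Let $y_1$ and $y_2$ be the first and last sites of $\nu$ in $D$; one precedes $z$ and the other follows it.
Let $S_1$ be the part of $\nu$ strictly before $y_1$, and $S_2$ the part strictly after $y_2$.

The sites of $\gamma\cap D$, of which there are at least three, cut $\gamma$ into paths. Since $\gamma$ is odd, one of these
paths, $\beta$ say, is odd. Its endpoints $y_3$, $y_4$ are distinct sites of $D$, and its other sites lie outside $D$.
Place each of these other sites $x$ in $S_3$ if the subpath of $\beta$ from $y_3$ to $x$ is even, and in $S_4$ if it is odd.
The first and last edges of $\beta$ lie in $D\cup\pd D\subseteq B$, and so are even.
Hence $\beta$ is not a single edge, its second site is in $S_3$, and its penultimate site is in $S_4$.

To summarize, the four `arms' $S_1,\dots,S_4$ are disjoint from each other and from $D$, and they satisfy the following.
\begin{enumerate}[label=\Alph*.,ref=\Alph*]
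\item\label{A} $S_1$ is an open path containing $o$, and $S_2$ is an infinite open path.
\item\label{B} $S_3$ and $S_4$ are closed, and any site of $S_3$ is joined to any site of $S_4$ by an odd path in $S_3\cup S_4$.
\item\label{C} The sites $y_1,\dots,y_4\in D$ are distinct, each $y_i$ has a neighbour $u_i\in S_i\cap\pd D$, and $u_2\in U$.
\end{enumerate}
Write $S=S_1\cup S_2\cup S_3\cup S_4$.

\smallskip\noindent
{\bf Stage III.}
Form a finite graph $H$ from $B$ by identifying the sites of $S_i\cap B$ to a single vertex $t_i$, for $i=1,\dots,4$.
Let $X$ be a set of at most three vertices of $H$, with $\phi\notin X$. We claim that $H\sm X$ contains a path from $\phi$ to some $t_i$.

Suppose first that $|X\cap D|\le2$. By \ref{C}, the four edges $\langle y_i,t_i\rangle$ of $H$ are disjoint, so one of them
avoids $X$. By Lemma \ref{lem:conn}(a), its endpoint $y_i$ is joined to $\phi$ in $D\sm X$.

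Otherwise, $X$ consists of three sites of $D$. By \eqref{eq:B}, there is a path from $\phi$ to $u_2$ in $B\sm X$,
and we follow it until it first meets $S$. The claim is proved.

By Menger's theorem, $H$ has four paths from $\phi$ to $\{t_1,\dots,t_4\}$ that are disjoint apart from $\phi$.
Each $t_i$ is the endpoint of one of them, and lies on no other. Thus $B$ contains paths $P_1,\dots,P_4$ from $\phi$,
disjoint apart from $\phi$, such that $P_i$ ends in $S_i$ and has no other site in $S$.

\smallskip\noindent
{\bf Stage IV.}
Declare open the sites of $P_1\cup P_2$ other than $\phi$, and declare closed the sites of $P_3\cup P_4$ other than $\phi$.
This changes no state off $B$, and no state in $S$.

If $\phi$ is now made open then, by \ref{A}, the set $S_1\cup P_1\cup P_2\cup S_2$ is open, connected, and infinite, and it contains $o$.
If $\phi$ is made closed then, by \ref{B}, the even paths $P_3$, $P_4$ and an odd path in $S_3\cup S_4$ together form a closed, odd
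cycle. This cycle avoids the open site $o$, and so surrounds it. Therefore, $\phi$ is pivotal for $\{o\lra\oo\}$.
\end{proof}

\section{A criterion for property $\Pi$}\label{sec:crit}

By Lemma \ref{lem:exposed} and Proposition \ref{prop}, three statements are equivalent: the inequality $\pc(G_*)<\pc(G)$,
property $\Pi$, and the existence of an exposed facial site. The last is easily expressed in terms of $G$.

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{lem:cycle}, a $3$-cycle $C$ surrounds exactly the sites in the finite components of $\Gd\sm C$.
Hence $\Ga$ preserves the property of being exposed. Also, since there are finitely many orbits of $3$-cycles,
the number of sites surrounded by a $3$-cycle is bounded. We claim that
\begin{equation}\label{eq:max}
\text{every unexposed site is surrounded by a $3$-cycle of exposed sites.}
\end{equation}
Among the $3$-cycles surrounding the given site, let $C$ be one that surrounds the most sites. Suppose a site $y$ of $C$ is surrounded
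by a $3$-cycle $C'$. As $\Gd$ is plane and simple, $C$ lies in the closed disc bounded by $C'$.
Then $C'$ surrounds $y$ as well as every site surrounded by $C$, a contradiction.

(a) If no facial site is exposed, the cycles given by \eqref{eq:max} are cycles of $G$, and so every face of $G$ lies inside a $3$-cycle of $G$.
The converse is immediate.

(b) Let $G$ be transitive with $\pc(G_*)=\pc(G)$. No facial site is exposed, so by \eqref{eq:max} some vertex of $G$ is exposed.
By transitivity, all vertices of $G$ are exposed. Each $3$-cycle of $G$ therefore surrounds no vertex of $G$, and so bounds a face.
By (a), every face is a triangle. Conversely, a triangulation satisfies $G_*=G$.
\end{proof}

\end{document}
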